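\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\IAR}{\mathit{IAR}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\eps}{\varepsilon}

\title{A Simpler Proof of the Optimal Bounds\\ for the Inverse Beacon Attraction Region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{beacon} in a polygon draws a point straight towards itself, and makes it slide along any edge that is in the way. The \emph{inverse attraction region} of a point is the set of beacon positions at which the point eventually arrives. Kostitsyna, Kouhestani, Langerman and Rappaport proved that in a simple $n$-gon this region has complexity $O(n)$ and can be computed in $O(n\log n)$ time, and that this time is optimal even for monotone polygons.

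We give a simpler, self-contained proof. We arrange the half-planes that define the region in two rooted trees, so that the half-planes needed at any location are found along one root path in each tree. The linear bound then holds because cutting a convex polygon creates at most two corners, and the algorithm becomes a depth-first search. No charging scheme, fully dynamic convex hull or general position assumption is needed.
\end{abstract}

\section{Introduction}
In greedy geographic routing, each node of a network hands a message to the neighbor nearest to the destination. The message may get stuck, so it is natural to ask which destinations a given sender can reach. The beacon model of Biro et al.~\cite{BGIKM} is a continuous version of this process.

Let $P$ be a closed simple polygon with $n$ vertices. Under the influence of a \emph{beacon} $b\in P$, a point moves straight towards $b$ when it can. When an edge blocks it, it slides along that edge for as long as this brings it closer to $b$. The beacon \emph{attracts} the point if the point arrives at $b$. The \emph{inverse attraction region} $\IAR(p)$ consists of all $b\in P$ that attract $p$.

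This region can have $\Theta(n)$ components~\cite{BIKM}. The algorithm of Kouhestani, Rappaport and Salomaa~\cite{KRS} constructs it in $O(n^3)$ time. Kostitsyna, Kouhestani, Langerman and Rappaport~\cite{KKLR} then showed that it has $O(n)$ vertices and edges, that $O(n\log n)$ time and $O(n)$ space suffice to construct it, and that $\Omega(n\log n)$ time is necessary. We reprove all of these statements.

We keep three ideas from~\cite{KKLR}: attaching half-planes and subpolygons to the reflex vertices, working region by region in the shortest path map, and using a zigzag corridor for the lower bound. The new ingredient is a tree structure on the half-planes (Theorem~\ref{thm:trees}). It reduces the linear bound to a one-paragraph count, in place of the charging scheme of~\cite{KKLR} and its supporting lemmas. It also lets the algorithm remove half-planes in last-in-first-out order, so a balanced search tree replaces the dynamic convex hull structure of Brodal and Jacob~\cite{BJ}. In addition, one formula covers the two cases distinguished in~\cite{KKLR}, and we argue directly from the definition of attraction, using no earlier result about beacons.

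\subsection*{Related work}
Biro et al.~\cite{BIKM} and Biro~\cite{Biro} developed the basic theory of attraction regions, including dead points and the reflex vertices at which nearby trajectories split. The vertex found in Lemma~\ref{lem:witness} is such a vertex. Kouhestani et al.~\cite{KRS} also gave faster algorithms for monotone polygons and terrains. Beacon coverage and routing in orthogonal polygons were studied by Bae, Shin and Vigneron~\cite{BSV} and by Shermer~\cite{Sh}. The only earlier proof of the optimal bounds that we know is that of~\cite{KKLR}.

Our data structure is standard. It is the dual of an on-line convex hull~\cite{Pr}, with changes rolled back from a stack as, for example, in~\cite{BBW}.

\section{Preliminaries}
Fix a beacon $b$. A direction at a point $x\ne b$ is \emph{feasible} if a short segment from $x$ in that direction lies in $P$. It is \emph{descending} if it makes an acute angle with $b-x$. A \emph{move} is a feasible descending direction that points at $b$ (a \emph{pull}) or runs along an edge having $b$ strictly on its outer side (a \emph{slide}). A \emph{trajectory} is a path that follows moves, and $b$ \emph{attracts} $p$ if some trajectory leads from $p$ to $b$.\footnote{Two moves can be available only at a reflex vertex, and only if the trajectory starts there or is pulled exactly onto it. In keeping with the closed attraction regions of~\cite{KKLR}, we resolve such ties in favor of attraction.} A point $x\neq b$ without a move is \emph{dead}.

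A pull continues until it meets $b$ or $\partial P$, and a slide until it meets a vertex or a dead point. No vertex is visited twice. Hence every trajectory extends to one that ends, after finitely many segments, at $b$ or at a dead point. The following is immediate from the definitions.
\begin{itemize}
\item[(M)] Turn a feasible descending direction towards $b$ until it points at $b$ or is stopped by an edge. The result is a move. At a point that is not a vertex, there is no other move.
\end{itemize}

We write $\SP(x,y)$ for the shortest path from $x$ to $y$ in $P$, and call a point where it changes direction a \emph{bend}. We use three standard facts~(see \cite{LP,GHLST} for background).
\begin{itemize}
\item[(S1)] Shortest paths are unique, so each one meets any segment contained in $P$ in a connected set. A polygonal path is shortest if and only if every bend is a reflex vertex at which the two segments enclose an angle greater than $\pi$ inside $P$.
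\item[(S2)] $\SP(x,y)$ lies in the convex hull of any path from $x$ to $y$ in $P$.
\item[(S3)] The direction in which $\SP(q,x)$ leaves $q$ is continuous in $x\neq q$. If $\SP(q,x)$ has a bend, then its first bend does not change when $x$ moves slightly.
\end{itemize}
If (S2) failed, some bend outside that hull would be an extreme point of the closed curve formed by the two paths. The curve would then wind around the exterior points next to this bend, which is impossible in a simple polygon. For (S3), let $w$ be the last bend, or $q$ if there is none. A point $x'$ close to $x$ sees $x$, so $\SP(w,x')$ lies in the thin triangle $wxx'$ by (S2). By (S1), $\SP(q,x')$ is then $\SP(q,w)$ followed by $\SP(w,x')$.

From now on $p\in P$ is fixed. The \emph{base} of a point $b$ is the last bend of $\SP(p,b)$, or $p$ if there is no bend. Points with base $p$ see $p$ and therefore attract it. We use two classical algorithms, each taking $O(n\log n)$ time and $O(n)$ space.
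\begin{itemize}
\item[(A1)] One can compute the shortest paths from $p$ to all vertices, as a tree, together with a triangulated shortest path map~\cite{GHLST}. The latter partitions $P$ into $O(n)$ disjoint \emph{cells} (open triangles, open segments and points), on each of which the base is constant.
\item[(A2)] For $O(n)$ rays shot inside $P$, one can find the first boundary point hit by each~\cite{CG}.
\end{itemize}

\section{The structure of the region}

\subsection*{Gates and their half-planes}
The construction below is carried out once for each of the two orientations of $\partial P$.

Let $v\neq p$ be a reflex vertex with interior angle $\alpha$. We measure directions at $v$ from the incoming edge through the interior. Thus the feasible directions form the interval $[0,\alpha]$, and the outgoing edge has direction $\alpha$. Let $\varphi$ be the direction in which $\SP(v,p)$ leaves $v$, and put
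\[
\theta=\max\{\varphi,\pi/2\}+\pi/2 .
\]
Note that $\theta\ge\pi$ and $\pi/2\le\theta-\varphi\le\pi$. If $\theta<\alpha$, the \emph{gate} at $v$ is the chord $c=vz$ from $v$ in direction $\theta$ to the first boundary point $z$. Its \emph{arc} $I_c$ is the open part of $\partial P$ from $v$ to $z$. Its \emph{domain} $D_c$ is the closed subpolygon bounded by $c$ and $I_c$. Its \emph{half-plane} is
\[
H_c=\{\,b : (b-v)\cdot(z-v)\ge 0\,\}.
\]
The complement of $H_c$ is what~\cite{KKLR} calls a constraining half-plane. Since $\varphi<\theta$, (S1) shows that $\SP(v,p)$ meets $D_c$ only at $v$. In particular $p\notin D_c$.

\begin{lemma}\label{lem:barrier}
No beacon $b\in D_c\setminus H_c$ attracts $p$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the direction of the vector $v-b$ at $v$. As $b\notin H_c$, we can represent it so that $|\sigma-\theta|<\pi/2$. In particular $\sigma>\pi/2$. Choose $\omega$ with
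\[
\max\{\theta,\sigma\}-\pi/2<\omega<\min\{\theta,\sigma\}
\]
such that the chord $vy$ in direction $\omega$ does not end at a vertex. Let $N$ be the closed subpolygon on the side of $vy$ where the directions at $v$ are $[0,\omega]$. Since $\varphi<\omega<\theta$, we have $p\in N$ and $b\notin N$. Suppose that a trajectory from $p$ leaves $N$, and that it first does so at $x\in vy$.

Let $x\ne v$. From $v$, the beacon has direction $\sigma-\pi\in(\omega-\pi,\omega-\pi/2)$. So the direction from $x$ to $v$ is descending, and turning it towards $b$ turns it into $N$. By (M), the only move at $x$ stays in $N$, a contradiction.

Let $x=v$. The trajectory leaves in a descending direction $\psi>\omega>\sigma-\pi/2$. This forces $\psi>\sigma+\pi/2$, so $\pi/2<\sigma<3\pi/2$. As $v\ne p$, the trajectory has arrived at $v$ from within $N$. It did not arrive by a pull, since that would come from direction $\sigma>\omega$. Nor did it slide in along the incoming edge, since direction $0$ is descending at $v$. This is again a contradiction.
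\end{proof}

The next lemma is a converse, with some extra information that we need later.

\begin{lemma}\label{lem:witness}
Let $b$ be a beacon with base $w$ that does not attract $p$. Then, in one of the orientations, there is a gate $c=vz$ such that $b\notin H_c$ and the path $\SP(v,b)$
\begin{itemize}
\item[(a)] lies in the closed disk centered at $b$ whose boundary passes through $v$,
\item[(b)] lies in $D_c$ and meets $c$ only at $v$, and
\item[(c)] contains $w$.
\end{itemize}
\end{lemma}
\begin{proof}
Call a point \emph{reachable} if it lies on a trajectory from $p$. For a reachable dead point $d$, let $r(d)$ be the largest distance from $b$ along $\SP(d,b)$, and let $v$ be the last point attaining it. By (M) the distance increases as the path leaves $d$, and it has no maximum inside a segment. So $v$ is a bend, and $r$ takes finitely many values. Choose $d$ with $r(d)$ smallest. Then (a) holds.

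Let $\delta$ and $\psi$ be the directions of $\SP(v,d)$ and $\SP(v,b)$ at $v$, in the orientation for which $\delta<\psi$. Both are descending, and $\psi-\delta>\pi$ by (S1). So the half-circle of non-descending directions lies between them. Its midpoint is the direction $\sigma$ of $v-b$, and therefore
\begin{equation}\label{eq:saddle}
\delta+\pi/2<\sigma<\psi-\pi/2 .
\end{equation}

\emph{The vertex $v$ is not reachable.} Otherwise, turn $\psi$ into a move by (M) and continue to a dead point $d'$. Apart from $v$, both this trajectory and $\SP(v,b)$ lie in the open disk of radius $r(d)$ about $b$. A small circular arc around $v$, following the turn, joins them within $P$ and within this disk. So $r(d')<r(d)$ by (S2), contrary to the choice of $d$. In particular, $v\ne p$.

\emph{We have $\varphi<\sigma$.} Let $x$ run along a trajectory from $p$ to $d$. The direction of $\SP(v,x)$ at $v$ changes continuously from $\varphi$ to $\delta<\sigma$. If it equals $\sigma$, then $x$ does not see $v$, for otherwise $x$ could be pulled to $v$. By (S3), the set of $x$ for which it equals $\sigma$ is therefore open as well as closed. This set omits $d$, so it is empty, and $\varphi<\sigma$.

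By~\eqref{eq:saddle} we also have $\pi/2<\sigma<3\pi/2$. Hence
\[
\sigma-\pi/2<\pi\le\theta<\sigma+\pi/2<\psi\le\alpha .
\]
So $v$ has a gate $c$. The inequality $|\sigma-\theta|<\pi/2$ says that $b\notin H_c$, and $\psi>\theta$ gives (b) by (S1).

Finally, no reachable point sees $b$. By (S3), the first bend of $\SP(b,x)$ stays the same as $x$ runs from $p$ to $d$. Thus $w$ is the last bend of $\SP(d,b)$. Since $v$ is a bend of that path, (c) follows.
\end{proof}

\subsection*{Two trees of gates}
Domains need not be nested, because gates can cross. We show that when two gates of the same orientation cross, the later one can take over from the earlier one.

\begin{lemma}\label{lem:obtuse}
Let $c=vz$ be a gate and $x\in c\setminus\{v\}$. If a segment $xy\subset P$ contains a point $q\neq v$ of $\SP(v,p)$, then $(y-v)\cdot(x-v)\le0$.
\end{lemma}
\begin{proof}
By (S2), $\SP(v,q)$ lies in the triangle $vxy$. Its first segment makes the angle $\theta-\varphi\in[\pi/2,\pi]$ with $vx$. So the angle of the triangle at $v$ is not acute.
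\end{proof}

Let $o$ be a point of $\partial P$ nearest to $p$. If $o\in D_c$ for a gate $c=vz$, then the segment $po$ meets $c$ at some point $x$. If $x\neq v$, Lemma~\ref{lem:obtuse} with $y=q=p$ gives $|pv|<|px|\le|po|$, which is impossible. So $x=v$, and hence $v=o$. Consequently, if we order $\partial P$ linearly along its orientation, starting at $o$, then every arc $I_c$ is an interval $(v,z)$ with $v<z$.

\begin{lemma}\label{lem:cross}
Let $b$, $w$ and $c=vz$ be as in Lemma~\ref{lem:witness}. If $c'=v'z'$ is a gate of the same orientation with $v<v'<w<z<z'$, then $b\notin H_{c'}$.
\end{lemma}
\begin{proof}
The gates cross at a point $x$, with $c'\cap D_c=v'x$ and $c\cap D_{c'}=xz$. The path $\SP(v',p)$ must cross $c$, and it meets $D_{c'}$ only at $v'$. So it meets $vx$, and Lemma~\ref{lem:obtuse} applied to $c'$ gives
\begin{equation}\label{eq:obtuse}
(v-v')\cdot(x-v')\le0 .
\end{equation}
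We may therefore choose coordinates with $v=(0,0)$, $x=(1,0)$ and $v'=(\lambda,-\mu)$, where $0<\lambda<1$ and $\mu>0$. Write $b=(b_1,b_2)$. Since $b\notin H_c$, we have $b_1<0$.

By (b) and (c), $\SP(v,b)$ enters $D_{c'}$ while staying in $D_c$. So it contains a point $y=(y_1,y_2)$ of $v'x$, and $y_1>0\ge y_2$. By (a), $|y-b|\le|b|$, which implies $y\cdot b>0$ and hence $b_2<0$. Both coordinates of $x-v'$ are positive, so $(b-v)\cdot(x-v')<0$. Adding~\eqref{eq:obtuse} gives $(b-v')\cdot(x-v')<0$.
\end{proof}

For each orientation we now define a tree. Its nodes are a root, the gates of that orientation, and the vertices of $P$. A gate $c$ \emph{covers} a vertex $w$ if $w\in I_c$, and it covers another gate $c'$ if $I_{c'}\subset I_c$. The \emph{parent} of a node is the covering gate that starts last, or the root if there is no covering gate. Distinct gates start at distinct vertices, so this is well defined.

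One more gate is needed. Let $b$ have base $w\neq p$. By (S1), in one of the orientations the direction of $wb$ at $w$ exceeds $\varphi+\pi\ge\theta$. In this orientation $w$ has a gate $c_w$, and $b\in D_{c_w}$. It is the orientation in which $\varphi<\alpha/2$, so $c_w$ depends only on $w$.

\begin{theorem}\label{thm:trees}
A beacon $b$ with base $w\neq p$ attracts $p$ if and only if $b\in H_c$ for $c=c_w$ and for every gate $c$ that is an ancestor of $w$ in one of the two trees.
\end{theorem}
\begin{proof}
If $c$ is an ancestor of $w$, then $w\in I_c$. So $\SP(p,b)$ crosses $c$ before $w$ and, by (S1), does not return to it. Thus $b\in D_c$. We also have $b\in D_{c_w}$, so the conditions are necessary by Lemma~\ref{lem:barrier}.

Suppose that $b$ does not attract $p$, and take $c=vz$ from Lemma~\ref{lem:witness}. If $v=w$, then $c=c_w$ by (b), and we are done. Otherwise $c$ covers $w$, by (b) and (c). If $c$ is an ancestor of $w$, we are again done. If not, the parent of $w$ in the tree containing $c$ starts after $v$. Let $c'=v'z'$ be the highest ancestor of $w$ that starts after $v$. Then $c$ does not cover $c'$, for otherwise the parent of $c'$ would be $c$ or would start after $v$. Hence $v<v'<w<z<z'$, and $b\notin H_{c'}$ by Lemma~\ref{lem:cross}.
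\end{proof}

\section{The complexity of the region}
Fix a rectangle containing $P$. For a node $X$ of either tree, let $K(X)$ be the intersection of this rectangle with the half-planes of all gates on the path from the root to $X$, inclusive. For a vertex $w$, write $K^+(w)$ and $K^-(w)$ for its convex polygons in the two trees. By Theorem~\ref{thm:trees}, every cell $T$ with base $w\ne p$ satisfies
\begin{equation}\label{eq:cell}
\IAR(p)\cap T=\bigl(T\cap K^+(w)\bigr)\cap\bigl(T\cap K^-(w)\bigr)\cap H_{c_w}.
\end{equation}
Cells with base $p$ lie entirely in $\IAR(p)$.

\begin{theorem}\label{thm:size}
The sets $T\cap K^\pm(w)$ have $O(n)$ corners in total, and $\IAR(p)$ has $O(n)$ vertices and edges.
\end{theorem}
\begin{proof}
The polygon of a node arises from that of its parent by at most one cut, which creates at most two corners. So at most $2n+4$ distinct points occur as corners of the polygons of one tree. Each of these points lies in at most one cell. Apart from such points inside $T$, the set $T\cap K^\pm(w)$ has only $O(1)$ corners, all on the boundary of $T$. Summing over the $O(n)$ cells proves the first claim. An intersection of convex polygons has no more edges than they have together, so the second claim follows from~\eqref{eq:cell}.
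\end{proof}

\section{Constructing the region}
\begin{theorem}\label{thm:alg}
$\IAR(p)$ can be constructed in $O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
Compute the cells and the directions $\varphi$ by (A1), and the gates by (A2). Then perform two steps for each orientation.

\emph{Build the tree.} Scan the vertices in order from $o$, keeping a stack of gates. At a vertex $v$, pop until the top covers $v$; the top is then the parent of $v$. If $v$ has a gate $c$, pop until the top covers $c$, record the top as the parent of $c$, and push $c$. An empty stack stands for the root. A popped gate is never a parent later: either its arc has ended, or every later node that it covers is also covered by $c$, which starts after it. The scan takes $O(n)$ time.

\emph{Traverse the tree depth-first.} Keep the corners of $K(X)$ in cyclic order in a balanced search tree. To cut by a half-plane, find the two crossed edges by binary search, split off the chain between them, and insert the new corners. Save the chain on a stack, so that the cut can be undone by joining it back. Both operations take $O(\log n)$ time, and each corner is stored only once. Cut by $H_c$ on entering a gate $c$, and undo the cut on leaving it. At a vertex $w$, treat each cell $T$ with base $w$ by making the $O(1)$ cuts that define $T$, reporting $T\cap K(w)$, and undoing these cuts.

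In all there are $O(n)$ cuts, and by Theorem~\ref{thm:size} the reported polygons have total size $O(n)$. Evaluating~\eqref{eq:cell} for every cell, and merging the pieces along the shared sides of the cells, takes another $O(n\log n)$ time.
\end{proof}

\subsection{The lower bound}
We use Ben-Or's theorem~\cite{BO}: an algebraic computation tree, or an algebraic decision tree of bounded degree, that decides membership in a subset of $\mathbb{R}^m$ with $M$ components has depth $\Omega(\log M)-O(m)$. For any $\eps>0$, the tuples in $(0,\eps)^m$ with distinct entries form $m!$ components. Deciding whether $t_1,\dots,t_m\in(0,\eps)$ are distinct therefore takes $\Omega(m\log m)$ steps.

\begin{theorem}\label{thm:lower}
In both models, constructing $\IAR(p)$ takes $\Omega(n\log n)$ steps, even if $P$ is monotone.
\end{theorem}
\begin{proof}
For $1\le i\le m$, put $x_i=4(i-m)-1$ and
\[
u_i=(x_i-1,-1),\qquad s_i=(x_i,1),\qquad v_i=(x_i,\,-t_ix_i-t_i^2),\qquad a_i=v_i-2(t_i,1).
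\]
Let $p=u_1$ and $q=(3,-2)$. Let $P$ have the upper chain $u_1s_1u_2s_2\cdots u_ms_mq$ and the lower chain $u_1a_1v_1a_2v_2\cdots a_mv_mq$, so that $n=4m+1$.

First take all $t_i=0$ and place $b$ at the origin. Then $P$ is a zigzag corridor with $b$ in its interior, and the edges $a_iv_i$ are vertical. The beacon is strictly on the inner side of every edge other than the $a_iv_i$ and the $s_iu_{i+1}$, so the following motion is forced.
\begin{itemize}
\item From $u_i$, the point is pulled to an interior point of $a_iv_i$ and slides towards $v_i$.
\item From $v_i$ with $i<m$, it is pulled to an interior point of $s_iu_{i+1}$. It slides all the way to $u_{i+1}$, because $(b-u_{i+1})\cdot(3,-2)>0$.
\item From $v_m$, it is pulled to $b$.
\end{itemize}
These statements rest on strict inequalities. So for a sufficiently small $\eps\in(0,1)$ depending only on $m$, they remain true for all $t_i\in(0,\eps)$ and all $b=(X,Y)$ in the square $B=(-3\eps,3\eps)^2$. Moreover, $P$ is then simple and $x$-monotone, and contains $B$.

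The slide along $a_iv_i$ reaches $v_i$ if $(b-v_i)\cdot(t_i,1)\ge0$, and ends at a dead point otherwise. Thus
\[
\IAR(p)\cap B=\{(X,Y)\in B:\ Y+t_iX+t_i^2\ge0\ \text{ for all } i\}.
\]
The bounding lines are tangent to the parabola $Y=X^2/4$. Their upper envelope has one vertex $(-t-t',\,tt')\in B$ for each two consecutive distinct values $t<t'$ among the $t_i$. So the $t_i$ are distinct if and only if $\IAR(p)$ has exactly $m-1$ vertices in $B$.

Building $P$ and counting these vertices take $O(m)$ steps. In a decision tree, each output vertex is specified by $O(1)$ input points, so the additional tests have bounded degree. Ben-Or's bound now applies.
\end{proof}

Theorems~\ref{thm:size}, \ref{thm:alg} and~\ref{thm:lower} together give the result of~\cite{KKLR}.

\begin{theorem}
In a simple polygon with $n$ vertices, the inverse attraction region of any point has complexity $O(n)$ and can be constructed in $O(n\log n)$ time and $O(n)$ space. The time bound is optimal for algebraic computation trees and bounded-degree algebraic decision trees, even for monotone polygons.
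\end{theorem}

\end{document}
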